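\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\zz}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ve}{\varepsilon}
\newcommand{\lt}{\triangleleft}

\title{Linear extensions beyond continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every integer $n\ge 3$ is the number of linear extensions of a
poset with $O(\log n/\log\log n)$ elements, which is optimal. We also determine,
up to a constant factor and for every ratio, the least size of a poset with a
prescribed value of $e(P)/e(P-x)$.
\end{abstract}

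\maketitle

\section{Introduction}

\subsection{Foreword}
The smallest known posets with a prescribed number of linear extensions come from
continued fractions. They have width two, so each element carries a bounded number
of bits. A general poset on $k$ elements can have as many as $k!$ linear
extensions, which leaves room for about $\log k$ bits per element. We show that a
constant fraction of this room can always be used. Terminology is collected in
Section~\ref{s:def}.

\subsection{Linear extensions}
Write $e(P)$ for the number of linear extensions of a finite poset $P$, and let
$\mu(n)$ be the least size of a poset with $e(P)=n$. The inequality $e(P)\le |P|!$
gives $\mu(n)=\Omega(\log n/\log\log n)$. Tenner \cite{Ten} proved that
$\mu(n)=O(\sqrt n)$. Kravitz and Sah \cite{KS} lowered this to
$O(\log n\log\log n)$ and conjectured the bound $O(\log n)$. Their construction
reduces that conjecture to Zaremba's conjecture for prime denominators, see
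\cite[\S1.3]{CP}. The latter was recently proved by Shkredov \cite{Shk}, and
extended to all denominators by Zhang \cite{Zha}. This gives the best bound
known so far.

\begin{thm}[{Kravitz--Sah \cite{KS} with Shkredov \cite{Shk}}]
$\mu(n)=O(\log n)$.
\end{thm}

Posets of bounded width cannot do better. Our first result closes the remaining gap.

\begin{thm}\label{t:mu}
For $n\ge 3$, we have \ $\mu(n)=\Theta\big(\log n/\log\log n\big)$.
\end{thm}

Let $\cT(k):=\{e(P):|P|\le k\}$. Kravitz and Sah asked for the size of this set,
and Chan and Pak \cite[Cor.~1.7]{CP} gave an exponential lower bound.
Theorem~\ref{t:mu} immediately gives the order of $\log|\cT(k)|$.

\begin{cor}
There is a constant $c>0$ such that, for large $k$, the set $\cT(k)$ contains all
positive integers up to $k^{ck}$. In particular, $|\cT(k)|=\exp\Theta(k\log k)$.
\end{cor}

\subsection{Relative version}
For $x\in P$ put $\rho(P,x):=e(P)/e(P-x)$. Let $\nu(c,d)$ be the least size of a
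poset with $\rho(P,x)=d/c$ for some element $x$. It is known that
$\nu(c,d)\ge d/c$, see \cite[\S1.5]{CP}. The main theorem of \cite{CP} is the
following upper bound.

\begin{thm}[{Chan--Pak \cite[Thm~1.8]{CP}}]\label{t:CP}
If $d\ge 3c$, then $\nu(c,d)\le d/c+O(\log d\log\log d)$.
\end{thm}

Chan and Pak conjectured that the error term can be reduced to $O(\log d)$, and
asked whether the hypothesis $d\ge 3c$ can be relaxed or removed. Ghodsi \cite{Gho}
extended Theorem~\ref{t:CP} to $d\ge(1+\ve)c$, with a constant depending on $\ve$.
We obtain the optimal error term in the whole range.

\begin{thm}\label{t:nu}
Let $1\le c<d$ be coprime, with $d\ge3$, and put
$\lambda:=\max\big\{\frac dc,\frac d{d-c}\big\}$. Then
\[
\max\Big\{\lambda,\ \Omega\Big(\frac{\log d}{\log\log d}\Big)\Big\}
\ \le\ \nu(c,d)\ \le\ \lambda+O\Big(\frac{\log d}{\log\log d}\Big).
\]
\end{thm}

Since $\lambda=d/c$ for $d\ge 2c$, this proves the conjecture of Chan and Pak in a
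stronger form. It also shows that the hypothesis in Theorem~\ref{t:CP} cannot simply
be removed, because $\nu(d-1,d)\ge d$. Neither of our theorems uses Zaremba's
conjecture.

\subsection{From digits to linear extensions}
To prove Theorem~\ref{t:nu}, we write $k$ digits of about $\log k$ bits each into a
matching between two posets. All the resulting counts share a huge common factor,
which does no harm to a ratio.

For Theorem~\ref{t:mu} there must be no common factor. We take a number system from
a poset with $O(k)$ elements (a \emph{comb}), and store its digits in a poset with
only $O(k^{0.9})$ elements (a \emph{memory}). The symmetry of the memory still
forces divisibility by small primes. Breaking this symmetry adds a term that we
cannot control, but this term takes only $2^{o(k)}$ values. We therefore restrict
to a dense set of inputs on which it is constant, and recover a full arithmetic
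progression by Fourier analysis. Two continued fractions then move this progression
onto the given integer $n$.

\subsection{Paper structure}
Section~\ref{s:def} contains notation and standard estimates. The poset
constructions are in Section~\ref{s:rec}, and the arithmetic lemmas are in
Section~\ref{s:arith}. Both theorems are proved in Section~\ref{s:proofs}.
Section~\ref{s:fin} discusses the sources of the methods and what remains open.

\section{Basic definitions and notation}\label{s:def}

Throughout, $k$ is a sufficiently large integer and implied constants are absolute.
We write $[n]:=\{1,\dots,n\}$, and $\|\theta\|$ for the distance from $\theta$ to
the nearest integer.

\subsection{Posets}
We view a linear extension as a list of the elements. The parallel sum is denoted
$P\oplus Q$, and the linear sum with $P$ below $Q$ is denoted $P\lt Q$. To
\emph{pad} a poset is to take its linear sum with a chain. A subset $Q\subseteq P$
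is a \emph{module} if each element outside $Q$ is related in the same way to all
elements of $Q$. Replacing a module $Q$ by a chain of the same size divides $e(P)$
by $e(Q)$.

Put $\pr(P,x):=1/\rho(P,x)$. For a minimal (maximal) element $x$, this is the
probability that $x$ comes first (last), and it is unchanged by padding at the
opposite end. Let $H=H_1\oplus\dots\oplus H_r$, and let $S$ consist of minimal
elements $x_i\in H_i$ from distinct summands. The multinomial formula for $e(H)$
gives
\begin{equation}\label{eq:par}
e(H-S)\,=\,e(H)\,\frac{(|H|-|S|)!}{|H|!}\,\prod_{x_i\in S}|H_i|\,\pr(H_i,x_i).
\end{equation}

\subsection{Continued fractions}
The \emph{weight} $s(\alpha)$ of a rational $\alpha>0$ is the sum of its partial
quotients. Thus $s(1/\alpha)=s(\alpha)$ and $s(\alpha+1)=s(\alpha)+1$.

\begin{thm}[{\cite[Prop.~4.1]{KS}, as stated in \cite[Thm~1.6]{CP}}]\label{t:KS}
For coprime $1\le a<b$, there is a poset $Q$ with $s(a/b)$ elements and a minimal
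element $x$, such that $e(Q)=b$ and $e(Q-x)=a$.
\end{thm}

We call $(Q,x)$ a \emph{gadget} for $(b,a)$. By duality and padding, $x$ can be
maximal instead, and $Q$ can have any larger size.

\begin{lemma}\label{l:tail}
Let $b,W\ge2$ be integers. The number of $a\in[b]$ coprime to $b$ with $s(a/b)>W$ is
$O(b\log b\,\log W/W)$.
\end{lemma}

\begin{proof}
A partial quotient $\ge t$ of $a/b$ gives a convergent denominator $v<b$ with
$0<\|va/b\|\le 1/(tv)$, and each $v$ arises at most twice. For fixed $v$, at most
$2b/(tv)$ values of $a$ satisfy this inequality. So all the fractions together have
$O(b\log b/t)$ quotients $\ge t$. Summing over $t\le W$, the quotients truncated at
$W$ have total $O(b\log b\log W)$. Each $a$ with $s(a/b)>W$ contributes at least $W$.
\end{proof}

\subsection{Sieving}
The next lemma is a case of Brun's pure sieve.

\begin{lemma}\label{l:sieve}
For each of at most $k^2$ primes $p$, forbid at most $\min\{2,p-1\}$ residue classes
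modulo $p$. In any interval of length at least $\exp(\log^2k)$, a proportion
$\Omega(\log^{-2}k)$ of the integers is allowed.
\end{lemma}

\begin{proof}
Let $\delta_p$ be the forbidden density modulo $p$. By Mertens' estimates,
$\sigma:=\sum\delta_p\le2\log\log k+O(1)$ and $\prod(1-\delta_p)=\Omega(\log^{-2}k)$.
Truncate inclusion--exclusion at an odd order $r\sim20\log\log k$. An interval of
length $X$ then has at least
$X\prod(1-\delta_p)-X\sigma^{r+1}/(r+1)!-O\big((2k^2)^{r+1}\big)$ allowed integers.
The last two terms are $o(X\log^{-2}k)$.
\end{proof}

Put $g:=\lceil\log^7k\rceil$, and call a prime $q$ \emph{moderate} if
$4\le q/\exp(\log^2k)\le8$. Lemmas~\ref{l:tail} and~\ref{l:sieve} give:

\begin{cor}\label{c:select}
If $q$ is moderate and classes are forbidden as in Lemma~\ref{l:sieve}, there is an
allowed $a\in(q/2,q)$ with $s(a/q)\le g$.
\end{cor}

We often apply these to an integer polynomial of degree at most one in each variable.
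Its \emph{top coefficient} is the coefficient of the product of all the variables.
Suppose that this is coprime to $\Gamma$. Then we can \emph{substitute the variables
in turn}, keeping the top coefficient of what remains coprime to $\Gamma$. Each step
forbids one class modulo each prime factor of $\Gamma$.

\section{Recursive constructions}\label{s:rec}

\subsection{Matched sums}
Let $u_i$ be distinct maximal elements of $U$, and let $v_i$ be distinct minimal
elements of $V$. The \emph{matched sum} $P$ is obtained from $U\lt V$ by deleting the
relations $u_i\prec v_i$. For one pair, this is the direct sum of \cite[\S2]{KS}. If
$v_i$ precedes $u_i$, then $U-u_i$ comes before both and $V-v_i$ comes after both.
Hence
\begin{equation}\label{eq:match}
e(P)\,=\,e(U)\,e(V)+\sum_i e(U-u_i)\,e(V-v_i).
\end{equation}
We also use the following operation from \cite[Lemma~3.3]{CP}. If $x\in P$ is
minimal, then placing a chain of $j$ elements below $P-x$, incomparable to $x$,
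increases $\rho(P,x)$ by $j$.

\subsection{Blocks}
A \emph{block of type $(b,a)$} is a poset $B$ with $e(B)=b$ and a maximal element
$t$, the \emph{handle}, which is last in $a$ linear extensions and next to last in
all the others. If $x\in Q$ is maximal, we \emph{cap} $(Q,x)$ by adding $t$ above
$Q-x$. The result is a block of type $\big(e(Q)+e(Q-x),\,e(Q)\big)$.

A pair $(b,a)$ is \emph{admissible} if $\gcd(a,b)=1$ and $b/2<a<b$. Its weight is
$s(a/b)$. Capping a gadget for $(a,b-a)$ gives a block of type $(b,a)$, of any size
at least $s(a/b)$.

\begin{lemma}\label{l:test}
Let $P$ contain disjoint blocks $B_i$ of types $(b_i,a_i)$ with handles $t_i$.
Suppose that $P$ is generated by relations which treat each $B_i$ as a module,
together with one relation $m_i\prec t_i$ for each $i$, where $m_i$ lies in none of
the blocks. Let $P^\circ$ be obtained by replacing each $B_i$ with a chain of the
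same size whose top is $t_i$. Say that a linear extension of $P^\circ$ \emph{pins}
$m_i$ if $m_i$ follows all of this chain except $t_i$. Then
\[
e(P)\,=\,\sum\ \prod_{m_i\text{ pinned}}a_i\prod_{m_i\text{ not pinned}}b_i\,,
\]
where the sum is over the linear extensions of $P^\circ$. The same holds under any
restriction on the relative order of the elements outside the blocks.
\end{lemma}

\begin{proof}
Fix the positions of the other elements and the set of positions of each block. If
$m_i$ precedes the last two positions of $B_i$, then all $b_i$ linear extensions of
$B_i$ can be used. If it lies between them, then $t_i$ must be last, which leaves
$a_i$ choices. If it follows both, there are none.
\end{proof}

\subsection{Combs}
Start with a \emph{base} poset $V_0$ and blocks $B_1,\dots,B_R$ of types
$(b_r,a_r)$. Form $V_r$ from $V_{r-1}\lt B_r$ by adding a minimal element $v_r$, a
\emph{tooth}, below the handle of $B_r$. We call $V=V_R$ a \emph{comb}. Put
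\[
F_r:=\big(|V_{r-1}|+|B_r|-1\big)\,b_r+a_r\,,\qquad G_r:=F_r-b_r\,.
\]
The number of places for $v_r$ is the position of the handle, so
$e(V_r)=F_r\,e(V_{r-1})$. Deleting an element of $V_{r-1}$ replaces $F_r$ by $G_r$.
Hence, for $v\in V_0$,
\begin{equation}\label{eq:comb}
\begin{gathered}
e(V)=e(V_0)\prod_lF_l\,,\qquad e(V-v)=e(V_0-v)\prod_lG_l\,,\\
e(V-v_r)=e(V_0)\,b_r\prod_{l<r}F_l\prod_{l>r}G_l\,.
\end{gathered}
\end{equation}

A comb with empty base and one tooth gives a useful recursion. Let $x\in Q$ be
maximal and $|Q|=h$. Cap $(Q,x)$, add a tooth $x'$, and take the dual poset $Q'$.
Then $|Q'|=h+2$, the element $x'$ is maximal, and
\begin{equation}\label{eq:spiral}
\begin{pmatrix}e(Q')\\ e(Q'-x')\end{pmatrix}=
\begin{pmatrix}h+1&h\\1&1\end{pmatrix}
\begin{pmatrix}e(Q)\\ e(Q-x)\end{pmatrix}.
\end{equation}
We call this a \emph{spiral step}. Its matrix has determinant one, and $\ell$ steps
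multiply the number of linear extensions by at least $\ell!$.

\subsection{A memory}\label{ss:mem}
Fix a constant $J$, and put $R:=J\lceil k^{0.9}\rceil$ and
$\tau:=\lceil k^{0.11}\rceil$. We construct a poset $M$ which stores any $R$ integers
$c_1,\dots,c_R\in[0,2^\tau)$, its \emph{contents}.

Choose a prime $q_0\in[2^{\tau+1},2^{\tau+2}]$. By Lemma~\ref{l:tail}, for each
$0\le j<\tau$ there is $\gamma_j\in(2^j,q_0)$ such that $\gamma_j/q_0$ and
$(\gamma_j-2^j)/q_0$ both have weight at most $\lceil k^{0.2}\rceil$. Choose a prime
$p=O(k^{0.45})$ with $p^2\ge R/J$. Take $J$ copies of the plane $\mathbb F_p^2$,
called \emph{banks}, and in each choose $\tau$ parallel classes of lines, numbered
$0,\dots,\tau-1$. Assign each $r\in[R]$ to its own point in bank number $r\bmod J$,
and give this point the content $c_r$. The other points have content $0$.

For each line $\lambda$ of class $j$ and each $\ve\in\{0,1\}$, take an element
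$x_{\lambda,\ve}$, and a gadget of size $\lceil k^{0.2}\rceil$ for
$(q_0,\gamma_j-\ve2^j)$ with minimal element $d_{\lambda,\ve}$. For each point
$\omega$, take two chains $o_\omega\prec o^+_\omega$ and
$\bar o_\omega\prec\bar o^+_\omega$. Let $A$ be the antichain of all the
$x_{\lambda,\ve}$, and let $H$ be the parallel sum of all the gadgets and chains.
Define a bipartite graph between $A$ and the minimal elements of $H$ as follows.
\begin{itemize}
\item Join $x_{\lambda,\ve}$ to $d_{\lambda,\ve}$.
\item Suppose that $\omega\in\lambda$, that $\lambda$ has class $j$, and that $\ve$ is
the coefficient of $2^j$ in the binary expansion of the content of $\omega$. Join
$o_\omega$ to $x_{\lambda,\ve}$, and $\bar o_\omega$ to $x_{\lambda,1-\ve}$.
\end{itemize}
The \emph{memory} $M$ is $A\lt H$ with the relations along these edges deleted. It
has $O(k^{0.9})$ elements. We write $o_r\prec o_r^+$ for the first chain at the point
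assigned to $r$, and call the maximal element $o_r^+$ a \emph{port}.

\begin{lemma}\label{l:mem}
The number $e(M)$ does not depend on the contents. There are integers $\kappa_0$ and
$\kappa\ge1$, independent of $r$ and of the contents, such that
$e(M-o_r^+)=\kappa_0+\kappa\, c_r$.
\end{lemma}

\begin{proof}
Each $x\in A$ is joined to one gadget element, which has degree $1$, and to $p$ chain
elements, which have degree $\tau$. The graph has no $4$-cycle, because distinct lines
share at most one point and $x_{\lambda,0},x_{\lambda,1}$ have no common neighbor.

Let $H'$ be $H$ or $H-o_r^+$. Consider a linear extension of $A\cup H'$. Let $x$ be
the last element of $A$, and let $S$ be the set of elements of $H'$ preceding $x$.
These are neighbors of $x$. Suppose that $S$ is nonempty, with first element $o$. As
there is no $4$-cycle, no element of $A-x$ follows the second element of $S$. So the
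list consists of an ordering of $(A-x)\cup\{o\}$ in which only neighbors of $o$ follow
$o$, then $S-o$ in any order, then $x$, and then $H'-S$. The first part can be chosen
in $\theta(\deg o)>0$ ways, a number depending only on $\deg o$. Thus
\[
e(A\cup H')\,=\,|A|!\,e(H')+\sum_{x\in A}\ \sum_{S\neq\varnothing}
(|S|-1)!\ e(H'-S)\sum_{o\in S}\theta(\deg o),
\]
where $S$ runs over sets of neighbors of $x$.

Evaluate $e(H'-S)$ by \eqref{eq:par}. Let $\gamma(x)$ be the numerator of the gadget
joined to $x$. This gadget contributes a factor proportional to $\gamma(x)$. Each
chain contributes $2$, except that $o_r$ contributes $1$ when $o_r^+$ is deleted. So
the term of $x$ is an affine function of $\gamma(x)$. For $H'=H$, this function
depends neither on $x$ nor on the contents, which proves the first claim. For
$H'=H-o_r^+$, there is one such function for the $\tau$ neighbors of $o_r$ and another
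for the remaining $x$. The slope of the first is smaller, by some $\kappa>0$. The sum
of $\gamma(x)$ over the neighbors of $o_r$ is $\sum_j\gamma_j-c_r$, which gives the
formula. Taking $c_r=0$ and $c_r=1$ shows that $\kappa_0$ and $\kappa$ are integers.
\end{proof}

\section{Arithmetic lemmas}\label{s:arith}

\subsection{Digits}

\begin{lemma}\label{l:digit}
Let $W_1,\dots,W_r$ be positive rationals such that each $W_{i+1}/W_i$ has numerator
and denominator at most $H$. Every $z\in\sum\zz W_i$ can be written as $\sum c_iW_i$,
with integers $c_i$ satisfying $\big|c_i-z/\sum_jW_j\big|\le H$.
\end{lemma}

\begin{proof}
The ratios give $r-1$ linearly independent integer relations among the $W_i$, with
entries at most $H$ in absolute value. Each coordinate occurs in at most two of them.
An integer solution differs from the constant real solution by a real combination of
these relations. Subtract from it the same combination, with its coefficients rounded
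to the nearest integers.
\end{proof}

\subsection{Sums of dilates}

\begin{lemma}\label{l:dil}
Let $K\ge2$, and let $D_0\ge1$, $L\ge K^4$ and $N\ge K^2L$ be integers. Let
$\cA\subseteq[N]$ with $|\cA|\ge N/K$. There is a positive integer $Q\le2K^2D_0!$ with
the following property. For all but a proportion $O(D_0^{-2}+L^{-1/2})$ of the tuples
$(\lambda_1,\dots,\lambda_8)\in[L]^8$, every multiple of $Q$ in $[-N/K^2,N/K^2]$ has
the form $\sum\lambda_iz_i$ with $z_i\in\cA-\cA$.
\end{lemma}

\begin{proof}
Choose an arithmetic progression $I\subseteq[N]$ which maximizes
$|\cA\cap I|/|I|^{1/2}$. Comparison with $[N]$ shows that $I$ has length
$N'\ge N/K^2$, hence difference $Q_0\le2K^2$, and that $\cA$ has density at least
$1/K$ in $I$. Identify $I$ with $[N']$ and $\cA\cap I$ with $\cB\subseteq[N']$. Let
$b,b'$ be independent uniform elements of $\cB$. By maximality,
\begin{equation}\label{eq:spread}
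\mathbb P[b\in I']\le(|I'|/N')^{1/2}\qquad\text{for every progression }I'\subseteq[N'].
\end{equation}
Put $Q:=Q_0D_0!$ and $\phi(\theta):=|\mathbb E\exp(2\pi i\theta b)|^2$. It suffices to
show that, for most tuples,
\begin{equation}\label{eq:int}
\int_0^1\exp(-2\pi it\theta)\prod_{j=1}^8\phi(\lambda_j\theta)\,d\theta\ >\ 0
\end{equation}
for all multiples $t$ of $D_0!$ with $|t|\le N'$. Indeed, this integral is the
probability that $\sum\lambda_j(b_j-b_j')=t$ for independent copies of $b,b'$.

Put $Y:=\sqrt L$. Let $\mathfrak M$ be the set of $\theta\in\mathbb R/\zz$ within
$1/(4YN')$ of a fraction with denominator at most $D_0$. On $\mathfrak M$, the real
part of $\exp(-2\pi it\theta)$ is at least $\frac12$. For $|\theta|\le1/(6LN')$, each
$\phi(\lambda_j\theta)$ is at least $\frac12$. So $\mathfrak M$ contributes
$\Omega(1/LN')$ to \eqref{eq:int}. Put
$F(\theta):=\frac1L\sum_{\lambda\le L}\phi(\lambda\theta)$. By Markov's inequality, it
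remains to prove that
\begin{equation}\label{eq:minor}
\int_{\theta\notin\mathfrak M}F(\theta)^8\,d\theta\,=\,O\big((D_0^{-2}+Y^{-1})/LN'\big).
\end{equation}

The weight $w(\lambda)=\big(\sin(\pi\lambda/2L)/(\pi\lambda/2L)\big)^2$ is at least
$4/\pi^2$ on $[L]$. By Poisson summation,
$\sum_{\lambda\in\zz}w(\lambda)\exp(2\pi i\lambda\xi)=2L\max\{0,1-2L\|\xi\|\}$. Hence
\[
F(\theta)\,\le\,5\,\mathbb P\big[\,\|\theta(b-b')\|<1/2L\,\big].
\]
By Dirichlet's theorem, $\theta=a/D+\beta$ with $\gcd(a,D)=1$, $D\le4YN'$ and
$|\beta|\le1/(4YN'D)$. If $\theta\notin\mathfrak M$, then $D>D_0$.

Suppose that $D\le Y$. The event above forces $D\mid b-b'$ and
$|\beta(b-b')|<1/2L$. Given $b'$, this confines $b$ to a progression with at most
$2N'/(Du)$ terms, where $u:=\max\{1,LN'|\beta|\}$. So $F(\theta)=O((Du)^{-1/2})$ by
\eqref{eq:spread}. These $\theta$ contribute $O\big(\sum_{D>D_0}D\cdot D^{-4}/LN'\big)$
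to \eqref{eq:minor}, as required.

Suppose that $D>Y$. The event above confines $b-b'$ to at most $D/L+2$ classes modulo
$D$, and so to $(2N'/D+1)(D/L+2)=O(N'/Y)$ values. Thus $F(\theta)=O(K/Y)=O(Y^{-1/2})$.
Since $\int F=1/|\cB|\le K/N'$, these $\theta$ contribute
$O(Y^{-7/2}K/N')=O(1/YLN')$.
\end{proof}

\subsection{Bilinear forms}
The following observation is used twice.

\begin{lemma}\label{l:curve}
Let $\varphi$ be a smooth function on $[0,1]^2$ whose partial derivatives are positive
and have ratio $\Theta(1)$. Let $\mathcal E,\mathcal E'\subseteq[0,1]$ have measure
$o(1)$. The level curve of $\varphi$ through any point at distance $\Omega(1)$ from
the boundary contains a point $(\xi,\xi')$ with $\xi\notin\mathcal E$ and
$\xi'\notin\mathcal E'$.
\end{lemma}

\begin{proof}
The curve contains the graph of a bi-Lipschitz function, with absolute constants, over
an interval of length $\Omega(1)$.
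\end{proof}

Put $\mathsf L:=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$\mathsf R:=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. By Selberg's
theorem, the Cayley graphs of the groups $\mathrm{SL}_2(\zz/\Gamma\zz)$, $\Gamma\ge2$,
with generators $\mathsf L^{\pm1},\mathsf R^{\pm1}$ form a family of expanders, see
\cite[\S4.4]{Lub}. For any subset $S$ and element $h$ of a finite group,
$|Sh\setminus S|=|Sh^{-1}\setminus S|$. So words of length $O(\log\Gamma)$ in
$\mathsf L,\mathsf R$, without inverses, cover more than half of the group. Words of
twice that length then cover all of it.

\begin{lemma}\label{l:bil}
Let $2\le\Gamma\le2^{k^{0.92}}$. Let $f$ be a bilinear form in $(b,a)$ and $(b',a')$
with nonnegative integer coefficients, the largest of which is $C$. Suppose that the
coefficient of $aa'$ is coprime to $\Gamma$, and that
$2^{k^{0.95}}\le n/C\le2^{k^{0.96}}$. Then there are admissible pairs $(b,a)$ and
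$(b',a')$ of weight at most $k$ at which
\[
f\equiv n\pmod\Gamma\qquad\text{and}\qquad|f-n|\le\eta\, n,\quad\text{where }
\eta:=2^{-k^{0.93}}.
\]
\end{lemma}

\begin{proof}
Put $\mathsf A:=\left(\begin{smallmatrix}1&2\\1&1\end{smallmatrix}\right)$, acting on
pairs as column vectors. For coprime positive $x,y$, the pair $\mathsf A(x,y)$ is
admissible of weight $s(x/y)+2$. Applying $\mathsf L$ or $\mathsf R$ to $(x,y)$ raises
$s(x/y)$ by one. Call a fraction \emph{light} if its weight is at most $k/2$.

Fix a prime $p\in[2^{k^{0.94}},2^{k^{0.94}+1}]$, and take $(b',a')=\mathsf A(p,y')$
with $0<y'<p$. The coefficient of $a$ in $f$ becomes $\alpha p+\alpha'y'$, where
$\gcd(\alpha,\alpha',\Gamma)=1$. It is coprime to $\Gamma$ for $y'$ in at least
$\Gamma\prod_{l\mid\Gamma}(1-1/l)=\Omega(\Gamma/\log k)$ classes modulo $\Gamma$, the
product being over primes. By Lemma~\ref{l:tail}, in one of these classes all but a
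proportion $o(1)$ of the fractions $y'/p$ are light. Restrict $y'$ to this class.

Modulo $\Gamma$, the form $f$ is now a fixed primitive linear form in $(b,a)$. So there
is a word $\mathsf W$ in $\mathsf L,\mathsf R$ of length $O(\log\Gamma)$ such that the
substitution $(b,a)=\mathsf{AWLR}(x,y)$ gives $f\equiv x\pmod\Gamma$. Write
$f=xp\,\varphi(y/x,y'/p)$. The two columns of $\mathsf{AWLR}$ are positive and agree
entrywise up to a factor of $2$, and the same is true of $\mathsf A$. So the four
coefficients of $\varphi$ agree up to a factor of $4$, and they lie between $C$ and
$C\,\Gamma^{O(1)}$.

Choose $x\equiv n\pmod\Gamma$ within $\Gamma$ of $n/\big(p\,\varphi(\frac12,\frac12)\big)$.
Then $\frac12k^{0.95}\le\log_2x\le k^{0.96}$. Cut $[0,x]$ into intervals of length
$\eta x/k$. By Lemma~\ref{l:sieve}, in each of them a proportion $\Omega(\log^{-2}k)$
of the integers is coprime to $x$. By Lemma~\ref{l:tail}, all but a proportion $o(1)$
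of the intervals therefore contain a $y$ coprime to $x$ with $y/x$ light. Thus the
points of $[0,1]$ which are not within $\eta/k$ of such a fraction have measure $o(1)$.
Since $\eta p/k\ge2\Gamma$, the same is true for the light fractions $y'/p$ in the
chosen class.

Lemma~\ref{l:curve} now gives light fractions with
$\varphi(y/x,y'/p)=\varphi(\frac12,\frac12)\big(1+O(\eta/k)\big)$. Then
$f=n\big(1+O(\Gamma/x+\eta/k)\big)$, and both pairs have weight at most
$k/2+O(\log\Gamma)\le k$.
\end{proof}

\section{Proofs}\label{s:proofs}

\subsection{Proof of Theorem~\ref{t:nu}}
We begin with the lower bounds. Let $\rho(P,x)=d/c$ and $|P|=n$. Then $d$ divides
$e(P)$, so $d\le n!$. Also, $\rho(P,x)$ is the average number of \emph{slots} at which
$x$ can be inserted into a linear extension of $P-x$, so $d/c\le n$.

Since $d>c$, some element is incomparable to $x$. Take a linear extension of $P-x$ with
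only one slot. If an element incomparable to $x$ precedes the slot, move the last such
element to the slot. Otherwise, move the first element incomparable to $x$ back to the
slot. The result is a linear extension with exactly two slots, and the moved element
lies between them. This map is at most $(n-2)$-to-one. So a proportion at least
$1/(n-1)$ of the linear extensions have two or more slots. Hence $d/c\ge n/(n-1)$, that
is, $n\ge d/(d-c)$.

For the upper bound, we first treat one short interval.

\begin{lemma}\label{l:window}
Every rational within $k^{-5}$ of $\frac12$, with denominator at most $k^{k/21}$, equals
$\pr(P,x)$ for a poset $P$ with $O(k)$ elements and a minimal element $x$.
\end{lemma}

\begin{proof}
Let $\omega(h)$ be the number of primes in $(k^{1/4},k^{1/3}]$ which divide $h$, and put
$S:=\{2\le h\le k:\omega(h-1)=0\}$. Start with a chain of four elements. For
$h=2,\dots,k$, add four isolated \emph{leaves} if $h\in S$, and otherwise place a chain
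of four elements below everything. Finally add a least element, and call the result
$U_1$. A given leaf from step $h$ comes last with probability
\[
\sigma_h:=\frac1{4h}\prod_{h'\in S,\ h'>h}\frac{h'-1}{h'}\,.
\]
For consecutive $h<h'$ in $S$, we have $\sigma_h/\sigma_{h'}=(h'-1)/h$. Since $2\in S$,
some leaf comes last with probability at least $\frac12$, so $\sum\sigma_h\ge\frac18$.

The group $\sum\zz\sigma_h$ contains $1$ and $8\sigma_2$. So it equals
$\Lambda_0^{-1}\zz$, where the integer $\Lambda_0$ is a multiple of the denominator of
$8\sigma_2$. No prime in $(k^{1/4},k^{1/3}]$ cancels from that denominator. The
reciprocals of these primes have sum $\delta=\log\frac43+o(1)$, and
\[
\sum_{h\in S}\omega(h)\ \ge\ \sum_{h=2}^k\omega(h)\big(1-\omega(h-1)\big)
\ \ge\ (\delta-\delta^2)k-O(k^{2/3})\ \ge\ k/5.
\]
Hence $\Lambda_0\ge k^{k/20}$.

Put $m:=\lceil3\sqrt k\rceil$. Let $V$ be the parallel sum of the posets
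$A_{m'}\lt C_l$ for $m'\in\{m,m+1\}$ and $0\le l\le3m$, where $A_{m'}$ is an antichain of
size $m'$ and $C_l$ is a chain of size $l$. Then $|V|=O(k)$, and
$\pr(V,v)=(1+l/m')/|V|$ for $v\in A_{m'}$. Let $U:=U_1\oplus U_2$, where $U_2$ is a copy
of $U_1$. Form a matched sum $P$ of $U$ and $V$ as follows. In each group of four
leaves, match two leaves to summands with $m'=m$, and two to summands with $m'=m+1$.

For either pair, the sum of the two values of $l$ can be any prescribed integer in
$[2m,4m]$. Indeed, there are at least $m$ disjoint pairs of summands with this sum,
while at most $4k/m<m$ summands for each $m'$ are ever used up. If $t,t'$ are the two
sums, then $t(m+1)+t'm$ can be any integer in $[5m^2+2m,\,6m^2+2m]$.

Let $X_i$ be the sum of $\pr(U,u)\,\pr(V,v)$ over the matched pairs with $u\in U_i$. We
have shown that
\[
X_i\,=\,\frac{1}{2m(m+1)|V|}\,\sum_{h\in S}c_{i,h}\,\sigma_h\,,
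\]
where the $c_{i,h}$ are arbitrary integers in a fixed interval of length $m^2\ge9k$. Put
$\Lambda:=2m(m+1)|V|\Lambda_0$. By Lemma~\ref{l:digit} with $H=k$, the numbers $X_1,X_2$
independently take all values of $\Lambda^{-1}\zz$ in an interval of length
$\Omega(1/k)$. Its center $X_0$ lies in $[0,1]$.

Let $x$ be the least element of $U_1$. Apply \eqref{eq:match} to $P$ and to $P-x$. We
have $\pr(U,x)=\frac12$, while $\pr(U-u,x)$ is $\frac{4k}{8k+1}$ for $u\in U_1$ and
$\frac{4k+1}{8k+1}$ for $u\in U_2$. This gives
\[
\pr(P,x)\,=\,\frac12+\frac1{16k+2}\cdot\frac{X_2-X_1}{1+X_1+X_2}\,.
\]
We need the last fraction to equal a given $a/b$ with $|a/b|\le k^{-3}$ and
$1\le b\le k^{k/21}$. Choose an integer $j$ with $|bj/\Lambda-\frac12-X_0|\le b/\Lambda$.
Then $X_1=(b-a)j/\Lambda-\frac12$ and $X_2=(b+a)j/\Lambda-\frac12$ are within $k^{-2}$
of $X_0$, and they give the required value.
\end{proof}

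Choose a large $k=O(\log d/\log\log d)$ with $k^{k/22}\ge d$. Let
$\alpha\in[\frac54,\frac94]$ be a rational with denominator at most $d$. Take three
posets $P_i$ of the same size $m=\Theta(k)$, with minimal elements $x_i$, and put
$p_i:=\pr(P_i,x_i)$. Form $P$ from $P_1\oplus P_2\oplus P_3$ by adding an element $x$
below everything except $x_1,x_2,x_3$. By \eqref{eq:par},
\[
\rho(P,x)\,=\,\varphi(p_1,p_2,p_3)\,:=\,\sum_{S\subseteq[3]}|S|!\,
\frac{(3m-|S|)!}{(3m)!}\prod_{i\in S}mp_i\,.
\]
All partial derivatives of $\varphi$ on $[0,1]^3$ are $\Theta(1)$. As $\xi$ goes from
$0$ to $1$, the value $\varphi(\xi,\xi,\frac12)$ goes from $\frac76$ to
$\frac{43}{18}+o(1)$. So it equals $\alpha$ at some $\xi$ bounded away from $0$ and $1$.

Fix a prime $q\in[k^6,2k^6]$. By Lemmas~\ref{l:tail} and~\ref{l:curve}, there are
$p_1,p_2$ with denominator $q$ and weight at most $k$, such that
$\varphi(p_1,p_2,\frac12)=\alpha+O(1/q)$. The solution $p_3$ of
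$\varphi(p_1,p_2,p_3)=\alpha$ is then $\frac12+O(k^{-6})$, and its denominator is at most
$dk^{O(1)}$. Take $P_1,P_2$ from Theorem~\ref{t:KS} and $P_3$ from Lemma~\ref{l:window},
all padded to size $m$. This realizes $\alpha$ with $O(k)$ elements and with $x$ minimal.

By placing a chain below $P-x$, we realize every $\alpha\ge\frac54$ with denominator at
most $d$, using $\alpha+O(k)$ elements and keeping $x$ minimal. This settles the case
$d/c\ge\frac54$. If $d/c<\frac54$, then $\lambda=d/(d-c)>5$. Realize $\lambda-1$ as
$\rho(Q,y)$ with $y$ minimal, and form $P$ by adding an element $x$ below $Q-y$. Then
$\rho(P,y)=\lambda$, and $x,y$ are the only minimal elements of $P$. So
$\pr(P,x)=1-1/\lambda=c/d$, and $|P|\le\lambda+O(k)$. \qed

\subsection{The main construction}
Put $K:=2^{k^{0.91}}$. Call a number \emph{small} if its absolute value is at most
$\exp\big(k^{0.9}(\log k)^{O(1)}\big)$. Thus small numbers are less than $K$, and a
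product of boundedly many of them is small. Given pairs
$(b_1,a_1),\dots,(b_{10},a_{10})$ and $T\subseteq[10]$, put
\[
w_T:=\prod_{j\in T}a_j\prod_{j\notin T}b_j\,.
\]
A \emph{form} is an integer combination of the $w_T$, and its top coefficient is that of
$w_{[10]}$.

\begin{prop}\label{p:main}
Let $2^k\le E\le k^{k/20}$ and $N:=\lfloor E/K\rfloor$. There are a positive integer
$\Gamma_0\le K$ and a set $\cA\subseteq[N]$ with $|\cA|\ge N/K$, such that the following
holds. For every positive integer $\Gamma\le2^k$, there is a form $f$ with coefficients
in $[0,EK]$, whose top coefficient is at least $E$ and coprime to $\Gamma$, such that
\[
f+\Gamma_0\sum_{T\subseteq[10]}z_T\,w_T\ \in\ \cT\big(O(k)\big)
\]
for all $z_T\in\cA-\cA$ and all admissible pairs $(b_j,a_j)$ of weight at most $k$.
\end{prop}

\begin{proof}
\emph{Step 1: parameters.}
Let $M$ be the memory of \S\ref{ss:mem} with $J=2\cdot4^{10}$ banks. Index the banks by
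triples $(T,\pm,S)$ with $T,S\subseteq[10]$. Let $S(r)$ be the last entry in the index
of the bank containing port $r$. Put $I:=|M|-R$ and $\ell:=\lceil k^{0.1}\rceil$.

We will build three more posets $U,V,Z$, and we fix their sizes first. The number $e(M)$
has $O(k^{0.9}\log k)$ prime factors, so some prime $p_0\in[2Rg,4Rg]$ does not divide it.
Note that $p_0>|M|$. Set $|V|=p_0-1$. Choose $|Z|\in[3k,4k]$ divisible by $p_0$. Choose
$|U|=O(k)$ with $|U|\ge g+R(g+2\ell+2)$ and $|U|\equiv1\pmod{p_0}$. Fix a moderate prime
$q_1$, and put
\[
\Omega_1:=\binom{|M|+|U|-1}{|M|}\binom{|V|+|Z|-1}{|V|-1}\,e(M)\,q_1^I\,.
\]
This number is small. Both binomial coefficients are $1$ modulo $p_0$, so
$p_0\nmid\Omega_1$.

Choose a moderate prime $q_2$, and primes $h_1<\dots<h_R$ in $[k,2k]$ with gaps at least
$g+2$, none of which divides $\Omega_1$. This is possible since $[k,2k]$ contains
$\Omega(k/\log k)$ primes and $\Omega_1$ is small. Then $\Omega_2:=p_0\,q_2\,h_1\cdots h_R$
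is odd and coprime to $\Omega_1$.

\smallskip
\emph{Step 2: two combs.}
Let $V$ be a comb with teeth $v_1,\dots,v_R$, whose base is a single element $v^*$. Let
$U$ be the dual of a comb with teeth $u_1,\dots,u_R$, whose base is a gadget of size $g$
for $(q_2,a^*)$ with marked element $u^*$. The numerator $a^*$ is chosen in Step~6. Both
combs are padded, at the end far from the base, to the sizes fixed in Step~1. The
elements $u_r,u^*$ are maximal in $U$, and $v_r,v^*$ are minimal in $V$.

We choose the $2R$ blocks one at a time. For each block, take a gadget of size $g$ for a
pair $(q,a)$ with $q$ a moderate prime, apply $0$ or $\ell$ spiral steps, and cap the
result. We use $\ell$ steps only in $U$, and only while the product of the previous
factors $F_r$ of $U$ is less than $E$. The factors $(F,G)$ of the new block are the image
of $(q,a)$ under a matrix in $\mathrm{GL}_2(\zz)$ which depends only on sizes. In
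particular, $\gcd(F,G)=1$. We require that
\begin{itemize}
\item $F$ is coprime to $2\Omega_1$ and to all previous factors $G$ of both combs,
\item $G$ is coprime to $\Omega_2$ and to all previous factors $F$ of both combs.
\end{itemize}
These conditions involve at most $k^2$ primes, and we take $q$ different from all of
them. Then at most two classes of $a$ are forbidden modulo each prime, and at most one
modulo $2$. So Corollary~\ref{c:select} provides $a$. With products taken over both
combs, we obtain
\begin{equation}\label{eq:cop}
\gcd(\Theta_0,\Omega_0)=1,\qquad\text{where}\quad
\Theta_0:=\Omega_2\prod F,\quad\Omega_0:=\Omega_1\prod G.
\end{equation}

Every factor $F$ is $\exp O(k^{0.1}\log k)$, and it is $\exp O(\log^2k)$ if no spiral
steps are used. Also $(\ell!)^R\ge k^{k/20}\ge E$. Hence $e(U)/E$ is small and at least
$1$.

Put $W_r:=e(U-u_r)\,e(V-v_r)$. By \eqref{eq:comb}, these numbers do not depend on $a^*$,
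and $W_{r+J}/W_r$ has numerator and denominator $\exp O(k^{0.1}\log k)$. Within one bank,
the first $W_r$ is a small number times a product of factors $G$, and the last is a small
number times a product of factors $F$. By \eqref{eq:cop}, the greatest common divisor of
the $W_r$ in a bank is therefore small. Let $\Gamma_1$ be the product of these $J$
divisors. Since $W_r\ge e(U)/|U|$, Lemma~\ref{l:digit} shows:
\begin{itemize}
\item[$(*)$] for each bank and each integer $\zeta$ with $|\Gamma_1\zeta|\le E$, there are
contents $c_r\in[0,2^\tau)$ of this bank with $\sum(c_r-2^{\tau-1})W_r=\Gamma_1\zeta$.
\end{itemize}

\smallskip
\emph{Step 3: the poset.}
List the elements of $M$ other than the ports as $m_1,\dots,m_I$. Put the antichain $A$
first, respect the order of $H$, and end with $o_R,\dots,o_1,m_I$, where $m_I$ is one of
the elements $\bar o^+_\omega$. This list respects the order of $M$ for all contents. Let
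\[
Z:=Z_1\lt\dots\lt Z_{I-1}\lt\{z\}\lt Z_I\,,
\]
with chains inserted between the terms as specified in Step~4. Here $Z_i$ is a block of
size $g$ and type $(q_1,\alpha_i)$, and the $\alpha_i$ are chosen in Step~6. Let $B_j$ be
a block of size $k$ and type $(b_j,a_j)$, and let $Y=\{y_1,\dots,y_{10}\}$ be an
antichain. The poset $P$ is generated by the orders of these parts and the following
relations.
\begin{enumerate}
\item $U\prec Z$, and $V\cup Z\prec B_1\prec\dots\prec B_{10}$.
\item $m_i$ is below the handle of $Z_i$, and all the ports are below $z$.
\item $y_j$ is below the handle of $B_j$.
\item $U\cup M\prec V\cup Y$, except for the following pairs, which remain incomparable:
$(u^*,v^*)$, $(u_r,v_r)$, $(o_r^+,v_r)$, and $(u_r,y_j)$ for $j\in S(r)$.
\end{enumerate}
We have $|P|=O(k)$. Apply Lemma~\ref{l:test} to the blocks $Z_i$ and $B_j$. It shows that
$e(P)$ is a form, whose coefficients are polynomials of degree at most one in each
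$\alpha_i$.

A linear extension of $P^\circ$ is determined by its restriction to $U$ and by the
positions of the elements of $M\cup V\cup Y$. So each coefficient of $e(P)$ lies between
$0$ and $e(U)\,q_1^I\,|P|^{|M|+|V|+10}\le EK$.

\smallskip
\emph{Step 4: the fully pinned term.}
The coefficient of $\alpha_1\cdots\alpha_I\,w_{[10]}$ counts the linear extensions of
$P^\circ$ which pin all the $m_i$ and $y_j$. In these, $U$ comes first. All the ports
precede $z$, and $V$ follows $m_I$, which follows $z$. Thus $V$ is interleaved only with
the handle of $Z_I$, in $|V|+1=p_0$ ways.

It remains to insert the ports $o_1^+,o_2^+,\dots$ in this order, with $o_r^+$ between
$o_r$ and $z$. Without chains in $Z$, the numbers of places would be $2$, $2+(g+2)$,
$2+2(g+2)$, and so on. We choose the chains so that these numbers become $h_1,\dots,h_R$.
This takes at most $2k$ elements, and a chain at the bottom brings $Z$ to its prescribed
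size. The coefficient is then
\begin{equation}\label{eq:top}
e(U)\,e(V)\,p_0\,h_1\cdots h_R\,=\,\Theta_0\,.
\end{equation}

\smallskip
\emph{Step 5: four types of linear extensions.}
Let $v$ be the first element of $V\cup Y$ in a linear extension of $P$. If some element of
$U$ follows $v$, then so does all of $Z$. By relation (4), exactly one of the following
occurs.

\smallskip
(A) \emph{All of $U$ precedes $v$.} Here $U$ can be treated as a module. The count is
$e(U)\,X$, where the form $X$ has small coefficients by the estimate in Step~3.

Call it an \emph{inversion} in a bank if an element of $H$ from this bank precedes an
element of $A$ from this bank. Two banks cannot both have inversions, because the part of
$A$ in each is below the part of $H$ in the other. Hence $X=X_0+\sum_iX_i$, where $X_i$
counts the linear extensions with an inversion in bank $i$. For fixed
$\alpha_1,\dots,\alpha_I$, the form $X_i$ depends only on the contents of bank $i$, and
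$X_0$ does not depend on the contents.

\smallskip
(B) \emph{$v=v^*$ precedes $u^*$.} The list consists of $M\oplus(U-u^*)$, then $v^*$, then
$u^*$, and then the remaining elements. By \eqref{eq:comb} and Lemma~\ref{l:mem}, the count
is $a^*$ times a form which is independent of $a^*$, the $\alpha_i$ and the contents. When
all the $y_j$ are pinned, $u^*$ is followed by $(V-v^*)\oplus Z$. So the top coefficient of
this form is $\Omega_0$.

\smallskip
(C) \emph{$v\ne v^*$ precedes an element of $U$ and follows all of $M$.} The memory
contributes the factor $e(M)$, and the $Z_i$ and the base of $U$ act as modules. The count
is independent of $a^*$, the $\alpha_i$ and the contents.

\smallskip
(D) \emph{$v=v_r$ precedes both $u_r$ and $o_r^+$.} The elements before $v_r$ form
$(U-u_r)\oplus(M-o_r^+)$. Among the elements after $v_r$, the sets $V-v_r$ and $Z_i$ are
modules. Once they are replaced by chains, the remaining poset depends only on $S(r)$. Let
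the form $\Psi_{S(r)}$ count its linear extensions. By Lemma~\ref{l:mem}, the count for
type~(D) is
\begin{equation}\label{eq:D}
\Gamma_2\sum_{r=1}^R(\kappa_0+\kappa c_r)\,W_r\,\Psi_{S(r)}\,,\qquad
\Gamma_2:=\binom{|U|+|M|-2}{|M|-1}q_1^I\,.
\end{equation}
The numbers $\Gamma_2$ and $\kappa$ are small, and so are the coefficients of the $\Psi_S$.

\smallskip
We claim that the $2^{10}$ forms $\Psi_S$ are linearly independent. Write
$\Psi_S=\sum_{S'\subseteq S}\Phi_{S'}$, where $\Phi_{S'}$ counts the linear extensions in
which $y_j$ precedes $u_r$ exactly for $j\in S'$. These $y_j$ are not pinned, while all the
other $y_j$ can be pinned at once. So $\Phi_{S'}$ involves only the $w_T$ with
$T\cap S'=\varnothing$, and it does involve $w_{[10]\setminus S'}$. The claim follows by
triangularity. By Cramer's rule, there are small integers $\Delta\ge1$ and $n_{T,S}$ with
\[
\sum_Sn_{T,S}\,\Psi_S\,=\,\Delta\,w_T\qquad\text{for all }T.
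\]

Call the banks $(T,\pm,S)$ with a given $T$ and sign a \emph{group}. To \emph{load} an
integer $t\in[N]$ into this group, give each of its banks fixed contents provided by $(*)$
for $\zeta=\pm n_{T,S}\,t$. Put $\Gamma_0:=\Gamma_1\Gamma_2\kappa\Delta$, which is small. If
the groups $(T,\pm)$ are loaded with integers $t_T^\pm$, then \eqref{eq:D} equals a fixed
form plus
\begin{equation}\label{eq:load}
\Gamma_0\sum_T\,(t_T^+-t_T^-)\,w_T\,.
\end{equation}

\smallskip
\emph{Step 6: a dense color class.}
For $t\in[N]$, load every group with $t$. Let $\Xi$ be the top coefficient of the total
count of types (A), (C) and (D). It does not depend on $a^*$. As a polynomial in the
$\alpha_i$, it has top coefficient $\Theta_0$ by \eqref{eq:top}. By \eqref{eq:cop} and
Corollary~\ref{c:select}, we can substitute admissible $\alpha_1,\dots,\alpha_I$ in turn,
with $s(\alpha_i/q_1)\le g$, so that $\gcd(\Xi,\Omega_0)=1$.

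Color $t$ by these $\alpha_i$ together with the resulting forms $X_1,\dots,X_J$. The number
of colors is small, so some color class $\cA$ has at least $N/K$ elements. Fix the
$\alpha_i$ of this class. For any loads $t_T^\pm\in\cA$, the counts of types (A), (B) and
(C) do not depend on the loads. So $e(P)$ equals a fixed form $f$ plus \eqref{eq:load}.

Taking all the loads equal shows that the coefficients of $f$ lie in $[0,EK]$, and that its
top coefficient is $\Xi+a^*\Omega_0\ge\Theta_0\ge E$. Since $\gcd(\Xi,\Omega_0)=1$,
coprimality of this number to $\Gamma$ forbids at most one class of $a^*$ modulo each prime
factor of $\Gamma$. Corollary~\ref{c:select} provides $a^*$. Neither $\cA$ nor $\Gamma_0$
depends on this choice.
\end{proof}

\subsection{Proof of Theorem~\ref{t:mu}}
Only the upper bound needs proof, and we may assume that $n$ is large. Let $k$ be the least
integer with $k^{k/20}\ge n$, so that $k=O(\log n/\log\log n)$. Apply
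Proposition~\ref{p:main} with $E:=n/2^{k^{0.96}}$ to obtain $\Gamma_0$ and $\cA$. Fix a
prime $q\in[K^4,2K^4]$. Apply Lemma~\ref{l:dil} to $\cA$, with $L=q$ and
$D_0=\lfloor\sqrt k\rfloor$, to obtain $Q\le K^3$. Put $\Gamma:=\Gamma_0\,q^7Q\le K^{32}$,
and let $f$ be the form which the proposition gives for this $\Gamma$.

For $j\le8$, take $(b_j,a_j)=(q,\lambda_j)$ with $q/2<\lambda_j<q$. This turns $f$ into a
bilinear form $f_1$ in the last two pairs, which we denote by $(b,a)$ and $(b',a')$.
Substitute the $\lambda_j$ in turn, using Lemma~\ref{l:sieve}. For a proportion
$\Omega(\log^{-16}k)$ of the tuples, the coefficient of $aa'$ in $f_1$ is coprime to
$\Gamma$. By Lemma~\ref{l:tail}, a proportion $O(k^{-0.08})$ of the tuples have some
$s(\lambda_j/q)>k$. A proportion $O(1/k)$ are exceptional in Lemma~\ref{l:dil}. So we can
fix a tuple which has the coprimality property and neither defect. The largest coefficient
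$C$ of $f_1$ satisfies $E\le C\le EK^{34}$.

Now use the sets $T=\{j\}\cup T'$ with $j\in[8]$ and $T'\subseteq\{9,10\}$, and put $z_T=0$
for all other $T$. Here $w_T$ is $q^7\lambda_j$ times one of $bb',ab',ba',aa'$. Put
$N_1:=\lfloor E/K^7\rfloor$. By Lemma~\ref{l:dil}, we have
\begin{equation}\label{eq:final}
f_1+\Gamma\,\big(z_1bb'+z_2ab'+z_3ba'+z_4aa'\big)\ \in\ \cT\big(O(k)\big)
\end{equation}
for all integers $|z_i|\le N_1$ and all admissible pairs $(b,a),(b',a')$ of weight at most
$k$.

Choose these two pairs by Lemma~\ref{l:bil}, so that $n=f_1+\Gamma z$ for an integer $z$
with $|z|\le\eta n$. Since $Cbb'/4\le f_1\le4Cbb'$, we have
\[
bb'\le8n/C\le N_1/6\qquad\text{and}\qquad|z|\le8\eta\,Cbb'\le N_1bb'/2.
\]
The numbers $bb',ab',ba',aa'$ have greatest common divisor $1$. So we can choose
$z_2,z_3,z_4\in[0,bb')$ with $z_2ab'+z_3ba'+z_4aa'\equiv z\pmod{bb'}$. The integer $z_1$
which turns this congruence into an equality satisfies $|z_1|\le N_1/2+3bb'\le N_1$. By
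\eqref{eq:final}, the number $n$ lies in $\cT(O(k))$. \qed

\section{Final remarks and open problems}\label{s:fin}

\subsection{}
Several ingredients are borrowed. The gadgets and the one-edge matched sum are due to
Kravitz and Sah \cite{KS}. Lemma~\ref{l:tail} is a first-moment bound of the kind used by
Larcher \cite{Lar} and in \cite[\S5]{KS}. Choosing two fractions of small weight at once, as
in Lemma~\ref{l:curve}, is the device by which Chan and Pak prove Theorem~\ref{t:CP}.
Lemma~\ref{l:digit} is Babai's rounding argument. Lemma~\ref{l:dil} combines Roth's density
increment with Bogolyubov's positivity argument. Attaching auxiliary elements in order to
control $e(P)$ modulo primes goes back to Brightwell and Winkler \cite{BW}, see
also \cite{DP}. The bound $\nu(c,d)\ge d/(d-c)$ is closely related to the recurrence of
Edelman, Hibi and Stanley \cite{EHS}.

\subsection{}
We made no effort to optimize the constant in Theorem~\ref{t:mu}, and ours is enormous. We
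do not know whether $\mu(n)\sim\log n/\log\log n$. Our posets have large height, so the
conjecture that posets of height two attain all large integers, see \cite[\S5.7]{CP},
remains open.

\subsection{}
In Theorem~\ref{t:nu}, the pair $\big(e(P),e(P-x)\big)$ is in general a large multiple of
$(d,c)$. Chan and Pak also ask for the least size of a poset with $e(P)=d$ and $e(P-x)=c$
exactly. We do not settle this question.

\subsection{}
The pigeonhole argument in Step~6 does not give an efficient algorithm. It would be
interesting to find a poset as in Theorem~\ref{t:mu} in time polynomial in $\log n$.

\subsection{}
For spanning trees of simple graphs on $k$ vertices, Jain \cite{Jai} proved that the number
of distinct counts is $\exp\Theta(k\log k)$. His construction does not produce a long
initial interval. It is natural to ask whether some analogue of the memory does.

\begin{thebibliography}{EHS}

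\bibitem[BW]{BW} G.~Brightwell and P.~Winkler, Counting linear extensions,
\emph{Order} \textbf{8} (1991), 225--242.

\bibitem[CP]{CP} S.~H.~Chan and I.~Pak, Linear extensions and continued fractions,
\emph{European J. Combin.} \textbf{122} (2024), Paper 104018; arXiv:2401.09723.

\bibitem[DP]{DP} S.~Dittmer and I.~Pak, Counting linear extensions of restricted posets,
arXiv:1802.06312.

\bibitem[EHS]{EHS} P.~Edelman, T.~Hibi and R.~P.~Stanley, A recurrence for linear
extensions, \emph{Order} \textbf{6} (1989), 15--18.

\bibitem[Gho]{Gho} M.~Ghodsi, An overlap construction for relative linear extension ratios,
arXiv:2607.10084.

\bibitem[Jai]{Jai} V.~Jain, The size of the spanning-tree spectrum of simple graphs,
arXiv:2605.25088.

\bibitem[KS]{KS} N.~Kravitz and A.~Sah, Linear extension numbers of $n$-element posets,
\emph{Order} \textbf{38} (2021), 49--66; arXiv:1906.06036.

\bibitem[Lar]{Lar} G.~Larcher, On the distribution of sequences connected with good lattice
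points, \emph{Monatsh. Math.} \textbf{101} (1986), 135--150.

\bibitem[Lub]{Lub} A.~Lubotzky, \emph{Discrete groups, expanding graphs and invariant
measures}, Birkh\"auser, Basel, 1994.

\bibitem[Shk]{Shk} I.~D.~Shkredov, On some results of Korobov and Larcher and Zaremba's
conjecture, arXiv:2603.14116.

\bibitem[Ten]{Ten} B.~E.~Tenner, Optimizing linear extensions,
\emph{SIAM J. Discrete Math.} \textbf{23} (2009), 1450--1454.

\bibitem[Zha]{Zha} X.~Zhang, Expansion in $\mathrm{SL}_2(\mathbb Z/q\mathbb Z)$ and
Zaremba's conjecture, arXiv:2605.02518.

\end{thebibliography}

\end{document}
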